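\documentclass[10pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
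\newcommand{\fs}{\mathfrak{s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\title{Hecke DG algebras and the derived Bernstein center in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the group of points of a connected reductive group over a finite extension $\F$ of $\Qp$, and let $k$ be a field of characteristic $p$. We prove that, unless $G$ is a torus, Schneider's Hecke DG algebra is not formal for any open pro-$p$ subgroup of $G$. We also compute the derived Bernstein center, that is, the Hochschild cohomology of the derived category of smooth $k$-representations of $G$, in all degrees below an integer $\delta(G)\geq 2[\F:\Qp]$. In this range it is accounted for by the center of $G$ and the cohomology of the trivial representation.

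For $G=\mathrm{SL}_2(\Qp)$ with $p\geq 5$ the range is optimal: differences of conjugacy classes give infinitely many independent elements in degree $2$.
\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

Fix a finite extension $\F$ of $\Qp$, a connected reductive $\F$-group $\mathbf G$, and a field $k$ of characteristic $p$. We write $G=\mathbf G(\F)$, we let $Z$ be its center, and we let $D(G)$ be the derived category of smooth $k$-representations of $G$. For an open compact subgroup $\U$, choose an injective resolution $\cI$ of $\X_\U:=k[G/\U]$. This article is about the \emph{Hecke DG algebra} and the \emph{derived Bernstein center}
\[ \cH^\bullet_\U:=\End_G^\bullet(\cI)^{\mathrm{op}},\qquad \fZ^*(G):=\Ext^*_{G\times G}\big(C_c^\infty(G,k),C_c^\infty(G,k)\big)\ . \]
The latter is the Hochschild cohomology of $D(G)$ (Proposition \ref{prop:HH}). Each comes with a question left open by earlier work.

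\begin{enumerate}
\item Schneider (\cite{Sch}) proved that $D(G)$ is the derived category of $\cH^\bullet_\U$ when $\U$ is pro-$p$ and torsion-free. The cohomology of $\cH^\bullet_\U$ is the Hecke $\Ext$-algebra $E^*_\U$, studied by Ollivier--Schneider (\cite{OS1}, \cite{OS2}) and by Kozio{\l}--Ollivier--Stockton (\cite{KOS}). If $\cH_\U^\bullet$ were formal, then $E^*_\U$ alone would determine $D(G)$. The analogous question for compact groups was treated by Sorensen (\cite{Sor}), who showed that the $A_\infty$-structure on the cohomology of a uniform group is trivial only when the group is abelian; see also Wang-Erickson (\cite{WE}). We know of no answer for a reductive group that is neither compact nor commutative.

\item Ardakov--Schneider (\cite{AS}) and Dotto (\cite{Dot}) found that the Bernstein center collapses in characteristic $p$. It is just
\[ \widehat{k[Z]}:=\varprojlim_{Z'} k[Z/Z']\ , \]
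where $Z'$ runs over the open compact subgroups of $Z$. One may then ask whether a larger center appears in higher cohomological degree. By \cite{KOS}, the center of the Iwahori--Hecke $\Ext$-algebra of $\mathrm{SL}_2(\Qp)$, $p\geq5$, is infinite-dimensional in each of the degrees $0$ to $3$.
\end{enumerate}

Our starting point is the method of \cite{KOS}. There, Shapiro's lemma breaks $H^*(\U,\X_\U)$ into the cohomology of stabilizers, a change of level becomes a corestriction map, and Poincar\'e duality controls that map. We let an open compact subgroup act on $k[G/\V]$ by \emph{conjugation} instead of translation, and we let the level $\V$ shrink. The stabilizers are then approximate centralizers. In Subsection \ref{subsec:padic} we show that, away from $Z$, the corestriction maps between them vanish in low degrees, uniformly over the non-compact group $G$. The range of degrees is governed by an integer $\delta(G)$ (Definition \ref{def:delta}), which satisfies
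\[ \delta(G)\geq 2[\F:\Qp],\qquad \delta(\mathrm{GL}_n(\F))=\delta(\mathrm{SL}_n(\F))=(2n-2)[\F:\Qp]\quad (n\geq 2)\ . \]
From this we obtain:
\begin{enumerate}[i.]
\item if $\mathbf G$ is not a torus, then $\cH^\bullet_\U$ is not formal, for any $p$ and any open pro-$p$ subgroup $\U$ (Theorem \ref{thm:formal});
\item the natural map $H^i(G,k)\otimes_k\widehat{k[Z]}\longrightarrow\fZ^i(G)$ is bijective for $i<\delta(G)$ and injective for $i=\delta(G)$ (Theorem \ref{thm:center}).
\end{enumerate}
The case $i=0$ of point ii is the theorem of \cite{AS} and \cite{Dot} for these groups. For $G=\mathrm{SL}_n(\F)$ with $(n,\F)\neq(2,\Qp)$, point ii shows that $\fZ^1(G)=\fZ^2(G)=0$ as soon as $\F$ has no primitive $p$-th root of unity (Corollary \ref{cor:SLn}). The excluded group behaves differently. In Section \ref{sec:SL2} we use Frattini quotients to prove:
\begin{enumerate}[i.]
\setcounter{enumi}{2}
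\item for $G=\mathrm{SL}_2(\Qp)$ and $p\geq5$, we have $\fZ^0(G)=k[Z]$ and $\fZ^1(G)=0$, while $\fZ^2(G)$ is infinite-dimensional (Theorem \ref{thm:SL2}).
\end{enumerate}

The classes in point iii have a model in characteristic $0$, where Moy--Tadi\'c (\cite{MT}) produce elements of the Bernstein center of $\mathrm{SL}_2$ from differences of orbital integrals. In characteristic $p$ such differences survive, but they are shifted to the degree given by the dimension of the orbit. The obstruction used for point i combines two known ideas: the deformation theory of a formal algebra is quadratic (\cite{GM}), and formality is reflected in the Euler derivation (\cite{Kal}). We do not determine $\fZ^i(G)$ for $i\geq\delta(G)$, and we leave open the formality of $\cH^\bullet_\U$ for parahoric subgroups $\U$ which are not pro-$p$.

\section{Hecke DG algebras}

\subsection{Hecke DG algebras of a locally profinite group}

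\subsubsection{Generalities}\label{subsubsec:gen}

In this subsection $G$ may be any locally profinite group. We write $\Mod(G)$ for its category of smooth $k$-representations. For open compact subgroups $\U\subseteq\V$, let $\pi:\X_\U\to\X_\V$ be the map sending a coset to the coset containing it, and let $\iota:\X_\V\to\X_\U$ be the inclusion of functions. We will use two facts (see \cite[App.~A]{KOS}).
\begin{itemize}
\item Under the identification $\Ext^i_G(\X_\U,W)=H^i(\U,W)$, precomposition with $\pi$ is restriction, and precomposition with $\iota$ is corestriction.
\item If $G$ is compact, Shapiro's lemma turns $H^i(G,\pi)$ into $\cores:H^i(\U,k)\to H^i(\V,k)$.
\end{itemize}
An inverse system is \emph{pro-zero} if each term receives the zero map from some later term. This property passes to subquotients and extensions, and it forces $\varprojlim$ and $\varprojlim^1$ to vanish. A DG algebra is \emph{formal} if a chain of quasi-isomorphisms of DG algebras connects it to its cohomology.

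\subsubsection{A model for $\cH^\bullet_\U$}

Let $k\to\cJ$ be an injective resolution in $\Mod(\U)$, and set
\[ \cP:=\ind_\U^G\cJ,\qquad A:=\End_G^\bullet(\cP),\qquad B:=\End^\bullet_\U(\cJ)\ . \]
Compact induction gives a morphism of DG algebras $i:B\to A$.

\begin{lemma}\label{lem:model}\hfill
\begin{enumerate}
\item The DG algebras $A^{\mathrm{op}}$ and $\cH^\bullet_\U$ are connected by quasi-isomorphisms.
\item There is a morphism of DG $B$-bimodules $r:A\to B$ with $r\circ i=\mathrm{id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a quasi-isomorphism $\phi:\cP\to\cI$ of resolutions of $\X_\U$. By the Mackey decomposition, the terms of $\cP|_\U$ are direct sums of injectives. They are therefore injective, since $\Mod(\U)$ is locally noetherian. The terms of $\cI|_\U$ are injective too, so $\phi$ is a $\U$-equivariant homotopy equivalence. By Frobenius reciprocity, $A\to\Hom^\bullet_G(\cP,\cI)$ is a quasi-isomorphism. So is $\End^\bullet_G(\cI)\to\Hom^\bullet_G(\cP,\cI)$, because $\cI$ is a bounded below complex of injectives.

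Now consider the DG algebra of those endomorphisms of the cone of $\phi$ which preserve $\cI$. It surjects onto $A$ and onto $\End_G^\bullet(\cI)$. The two kernels are shifted cones of the two maps above, hence acyclic.

(2) Functions supported on $\U$ form a $\U$-equivariant direct summand $\cJ\subseteq\cP$. Let $r(f)$ be the composite $\cJ\to\cP\xrightarrow{f}\cP\to\cJ$. The inclusion and the projection are natural in $\cJ$, so $r$ is $B$-bilinear and $r\circ i=\mathrm{id}$.
\end{proof}

\subsubsection{An obstruction to formality}

Let $A$ be any DG algebra and $\fn$ a finite-dimensional nilpotent $k$-algebra, placed in degree $0$. A \emph{Maurer--Cartan element} is an $\omega\in A^1\otimes\fn$ with $d\omega+\omega^2=0$. It defines a differential on $A\otimes\fn$ by
\[ d_\omega x:=dx+\omega x-(-1)^{|x|}x\omega\ . \]
Modulo $\fn^2$ we have $d_\omega=d$, and $\omega$ is a cocycle.

\begin{definition}
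We call $\omega$ \emph{scalable} if its class lies in the image of the reduction map
\[ H^1(A\otimes\fn,d_\omega)\longrightarrow H^1(A)\otimes\fn/\fn^2\ . \]
We call $A$ \emph{scalable} if this holds for all $\fn$ and all $\omega$.
\end{definition}

The next lemma is proved in Appendix \ref{app:MC}.

\begin{lemma}\label{lem:invariance}
If $A\to A'$ is a quasi-isomorphism of DG algebras, then $A$ is scalable if and only if $A'$ is.
\end{lemma}

\begin{proposition}\label{prop:cocycle}
Suppose that $\U$ is pro-$p$ and that $\cH^\bullet_\U$ is formal. Let $\V$ be an open normal subgroup of $\U$, and let $\U$ act by conjugation on the augmentation ideal $\fn$ of $k[\U/\V]$. Then there is a continuous $1$-cocycle $c:\U\to\fn$ such that
\[ c(u)\equiv u-1\bmod\fn^2\qquad\text{for all }u\in\U\ . \]
\end{proposition}

\begin{proof}
A DG algebra with zero differential is scalable, since there $\omega^2=0$ and so $d_\omega\omega=2\omega^2=0$. By Lemmas \ref{lem:model}(1) and \ref{lem:invariance}, the algebra $A$ is scalable. If $\omega$ is a Maurer--Cartan element of $B$, then $r\otimes\mathrm{id}$ intertwines $d_{i(\omega)}$ with $d_\omega$ and sends $i(\omega)$ to $\omega$. Hence $B$ is scalable.

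Take for $\cJ$ the standard resolution $C^\infty(\U^{\bullet+1},k)$. The cochain algebra $C^\bullet(\U,k)=\cJ^\U$ acts on $\cJ$ by cup product. The resulting morphism $C^\bullet(\U,k)\to B$ is a section of the quasi-isomorphism $B\to\Hom_\U(k,\cJ)$, so it is a quasi-isomorphism. Thus $C^\bullet(\U,k)$ is scalable.

The ideal $\fn$ is nilpotent because $\U/\V$ is a $p$-group. In inhomogeneous cochains, $\omega(u):=u-1$ is a Maurer--Cartan element, and for a $1$-cochain $\theta$ we have
\[ (d_\omega\theta)(u,v)=u\,\theta(v)-\theta(uv)+\theta(u)\,v\ . \]
There are no nonzero $1$-coboundaries in $C^\bullet(\U,k)$. We therefore find $\theta$ with $d_\omega\theta=0$ and $\theta(u)\equiv u-1\bmod\fn^2$. Put $c(u):=\theta(u)u^{-1}$.
\end{proof}

\subsection{Hecke DG algebras of a $p$-adic reductive group}\label{subsec:padic}

\textbf{From now on $G=\mathbf G(\F)$, as in the introduction.} We view its Lie algebra $\fg$ as a $\Qp$-vector space, of dimension $d$.

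\subsubsection{Background on uniform groups}

Put $\mathbf p=p$ for odd $p$, and $\mathbf p=4$ for $p=2$. Fix a faithful representation $G\subseteq\mathrm{GL}_N(\F)$. Let $L_0$ be the lattice of elements of $\fg$ with entries divisible by $p^a$, where $a\geq2$ is so large that $\exp(L_0)\subseteq G$. On the union of the conjugates of $L_0$, the matrix exponential is injective and $G$-equivariant.

We call a lattice $L\subseteq L_0$ \emph{small} if $[L,L]\subseteq\mathbf pL$. The following holds for small $L$ (\cite[Chs.~4 and 9]{DDMS}, \cite[V.2.2]{Laz}, \cite[Thm.~5.1.5]{SW}).
\begin{itemize}
\item The set $\U=\exp(L)$ is a uniform open subgroup of $G$. Each $\U_n:=\exp(p^nL)$ is normal in $\U$, and $\exp(X)\U_n=\exp(X+p^nL)$ for $X\in L$.
\item The logarithm identifies $H^1(\U,k)$ with $\Hom(L/pL,k)$, and $H^*(\U,k)$ is the exterior algebra on this space. In particular the cup product $H^i\times H^{d-i}\to H^d$ is a perfect pairing.
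\end{itemize}
Every open compact subgroup $\Gamma$ has a normal subgroup of this form: take for $L$ the intersection of the finitely many $\Gamma$-conjugates of $p^bL_0$, with $b$ large.

\subsubsection{The integer $\delta(G)$}

Let $\mathcal L$ be the closure of the set of graphs of the maps $\Ad(g)$, $g\in G$, in the Grassmannian of $d$-dimensional subspaces of $\fg\oplus\fg$. It is compact and contains the diagonal $\Delta$. (This is a $p$-adic form of a familiar model of the wonderful compactification; see \cite{EL}.)

\begin{definition}\label{def:delta}
We let $\delta=\delta(G)$ be the minimum of $d-\dim_{\Qp}(\fl\cap\Delta)$ over all $\fl\in\mathcal L$ different from $\Delta$. For a torus we put $\delta=\infty$.
\end{definition}

\begin{lemma}\label{lem:delta}
We have $\delta(G)\geq2[\F:\Qp]$. If $G$ is $\mathrm{GL}_n(\F)$ or $\mathrm{SL}_n(\F)$ with $n\geq2$, then $\delta(G)=(2n-2)[\F:\Qp]$.
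\end{lemma}

\begin{proof}
Every $\fl\in\mathcal L$ is an $\F$-subspace. It is the sum of the diagonal of the center of $\fg$ and a subspace $\fl'$ of $\fg'\oplus\fg'$, where $\fg'=[\fg,\fg]$. If $\kappa$ is the Killing form, then $\fl'$ is maximal isotropic for $\kappa\oplus(-\kappa)$. The variety of maximal isotropic subspaces has two connected components, and two subspaces lie in the same one exactly when their intersection has even codimension in each. As $\mathbf G$ is connected, $\fl'$ lies in the component of the diagonal. So $\fl\cap\Delta$ has even $\F$-codimension in $\Delta$, which gives the first claim.

In the two linear cases, write $\fl$ as the limit of the graphs of $\Ad(g_j)$. After scaling and passing to a subsequence, the matrices $g_j$ converge to a nonzero matrix $b$. If $b$ is scalar, then $\fl=\Delta$. Otherwise, $(X,X)\in\fl$ implies $Xb=bX$, and the centralizer of a non-scalar matrix has $\F$-codimension at least $2n-2$. Equality holds for the graph of a transvection.
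\end{proof}

Let $L$ be a small lattice and $g\in G$. There are bases $(e_j)$ and $(f_j)$ of $L$ such that
\begin{equation}\label{f:divisors}
(\Ad(g^{-1})-1)e_j=p^{a_j(g)}f_j,\qquad a_j(g)\in\mathbb Z\cup\{\infty\}\ .
\end{equation}

\begin{lemma}\label{lem:uniform}
Suppose $\mathbf G$ is not a torus. For every $n\geq0$ there is an $m>n$ such that, for all $g\in G\smallsetminus Z\U_n$, at least $\delta$ of the exponents $a_j(g)$ are smaller than $m$.
\end{lemma}

\begin{proof}
Otherwise, for each $m>n$ we find $g_m\notin Z\U_n$ and a direct summand $L_m\subseteq L$ of rank $d-\delta+1$ with $(\Ad(g_m^{-1})-1)L_m\subseteq p^mL$. Along a subsequence, the $L_m$ converge to a summand $L_\infty$ of the same rank, and the graphs of $\Ad(g_m^{-1})$ converge to some $\fl\in\mathcal L$. Then $(X,X)\in\fl$ for all $X\in L_\infty$. By the definition of $\delta$ this forces $\fl=\Delta$, so $\Ad(g_m)\to1$.

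The map from $G$ to the $\F$-points of the adjoint group is open, with kernel $Z$. Hence $g_m\in Z\U_n$ for large $m$ in the subsequence, a contradiction.
\end{proof}

\subsubsection{Vanishing of corestriction}

Keep $L$ and $\U=\exp(L)$ as above. We let $\U$ act on $G/\U_n$ by conjugation, and we write $S_n(g)$ for the stabilizer of $g\U_n$.

\begin{proposition}\label{prop:cores}
For every $n\geq0$ there is an $m>n$ such that
\[ \cores:H^i(S_m(g),k)\longrightarrow H^i(S_n(g),k) \]
is zero for all $i<\delta$ and all $g\in G\smallsetminus Z\U_n$.
\end{proposition}

\begin{proof}
There is nothing to prove for a torus. Otherwise take $m$ as in Lemma \ref{lem:uniform}. Fix $g$ and put $\alpha=\Ad(g^{-1})$. An element $u=\exp(X)$ of $\U$ lies in $S_n(g)$ if and only if $g^{-1}ug\in u\U_n$, that is, if and only if $\alpha X\in X+p^nL$. In the notation of \eqref{f:divisors}, we get $S_n(g)=\exp(\fs_n)$, where
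\[ \fs_n:=\{X\in L:(\alpha-1)X\in p^nL\}=\bigoplus_j\Zp\,p^{\max(0,\,n-a_j(g))}e_j\ . \]
For $X,Y\in\fs_n$ we have $[X,Y]\in\mathbf pL$ and
\[ (\alpha-1)[X,Y]=[(\alpha-1)X,\alpha Y]+[X,(\alpha-1)Y]\in p^n[L,L]\subseteq\mathbf p\,p^nL\ . \]
Thus $\fs_n$ is small. The same applies to $\fs_m$.

It follows that $H^*(S_n(g),k)$ is the exterior algebra on the classes $\xi_1,\dots,\xi_d$ dual to the displayed basis of $\fs_n$. If $a_j(g)<m$, then $\max(0,m-a_j(g))>\max(0,n-a_j(g))$, so $\xi_j$ restricts to zero on $S_m(g)$. This happens for at least $\delta$ values of $j$, and every monomial of degree greater than $d-\delta$ involves one of them. Hence restriction from $S_n(g)$ to $S_m(g)$ is zero in degree $d-i$ whenever $i<\delta$.

For $x\in H^i(S_m(g),k)$ and $y\in H^{d-i}(S_n(g),k)$, the projection formula now gives
\[ \cores(x)\cup y=\cores(x\cup\res(y))=0\ . \]
Since the cup product pairing is perfect, $\cores(x)=0$.
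\end{proof}

Let $\Gamma$ be any open compact subgroup of $G$. For an open normal subgroup $\V$ of $\Gamma$, we let $\Gamma$ act on $k[G/\V]$ by conjugation and set
\[ N_\V:=k[G/\V]\,/\,k[Z\V/\V]\ . \]
Note that $k[Z\V/\V]$ is a $\Gamma$-equivariant direct summand of $k[G/\V]$. The maps $\pi$ make the $N_\V$ into an inverse system.

\begin{corollary}\label{cor:prozero}
For $i<\delta$, the inverse system $(H^i(\Gamma,N_\V))_\V$ is pro-zero.
\end{corollary}

\begin{proof}
Choose a small $L$ such that $\U=\exp(L)$ is a normal subgroup of $\Gamma$. The $\U_n$ are cofinal among the $\V$. Given $n$, take $m$ as in Proposition \ref{prop:cores}. By Shapiro's lemma, $H^i(\U,N_{\U_m})$ is the direct sum of the spaces $H^i(S_m(g),k)$, where $g\U_m$ runs over representatives of the $\U$-orbits outside $Z\U_m$.

If $g\in Z\U_n$, the orbit of $g\U_m$ maps to zero in $N_{\U_n}$. If $g\notin Z\U_n$, the transition map on the corresponding summand is the corestriction of Proposition \ref{prop:cores}, hence zero. This proves the claim for $\U$ in all degrees below $\delta$. The Hochschild--Serre spectral sequence for $\U\subseteq\Gamma$ then gives it for $\Gamma$.
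\end{proof}

\subsubsection{Formality}

\begin{theorem}\label{thm:formal}
Let $\U$ be an open pro-$p$ subgroup of $G$.
\begin{enumerate}
\item If $\mathbf G$ is not a torus, then $\cH^\bullet_\U$ is not formal.
\item If $\mathbf G$ is a torus, and $\U$ is its maximal pro-$p$ subgroup and is torsion-free, then $\cH^\bullet_\U$ is formal.
\end{enumerate}
In particular, if $\mathbf G$ is split and its pro-$p$ Iwahori subgroup $I$ is torsion-free, then $\cH^\bullet_I$ is formal exactly when $\mathbf G$ is a torus.
\end{theorem}

\begin{proof}
(1) Assume that $\cH^\bullet_\U$ is formal. Let $\Phi$ be the Frattini subgroup of $\U$, which is open, and let $\overline Z$ be the image of $Z\cap\U$ in $\U/\Phi$. Since $\delta\geq2$, Corollary \ref{cor:prozero} gives an open normal subgroup $\V$ of $\U$, contained in $\Phi$, for which $H^1(\U,N_\V)\to H^1(\U,N_\Phi)$ is zero. Let $c:\U\to k[\U/\V]\subseteq k[G/\V]$ be the cocycle of Proposition \ref{prop:cocycle}, and let $\overline c$ be its image in $k[\U/\Phi]$.

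The $\U$-module $k[\U/\Phi]/k[\overline Z]$ is a direct summand of $N_\Phi$, so the image of $\overline c$ in it is a coboundary. The action on this module is trivial, because $\U/\Phi$ is abelian. Therefore $\overline c$ takes values in $k[\overline Z]$.

Now apply the linear map $k[\U/\Phi]\to(\U/\Phi)\otimes_{\mathbb F_p}k$ sending a group element $x$ to $x\otimes1$. It kills the square of the augmentation ideal, so it sends $\overline c(u)$ to $u\otimes1$. We conclude that $\overline Z=\U/\Phi$. By the Frattini argument $\U\subseteq Z$. Then $\fg$ is abelian and $\mathbf G$ is a torus.

(2) The abelian group $G/\U$ is finitely generated and has no $p$-torsion, so $G=\U\times D$ with $D$ discrete. Let $\gamma_1,\dots,\gamma_d$ be a $\Zp$-basis of $\U$, and let $v_1,\dots,v_d$ be a basis of $k^d$. In Lemma \ref{lem:model} take the Koszul resolution $\cJ=C^\infty(\U,k)\otimes\bigwedge^\bullet k^d$, with differential $\sum_j(\gamma_j-1)\otimes(v_j\wedge-)$. Translation by $D$ and exterior multiplication define a morphism of DG algebras $k[D]\otimes\bigwedge^\bullet k^d\to A$, whose source has zero differential. It induces an isomorphism onto $H^*(A)=H^*(\U,k)\otimes k[D]$.
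\end{proof}

\section{The derived Bernstein center}

Put $\GG:=G\times G$ and let $\Delta G$ be its diagonal subgroup. The group $\GG$ acts on $\cS:=C_c^\infty(G,k)$ by $((a,b)f)(x)=f(a^{-1}xb)$, so that $\cS=\ind_{\Delta G}^\GG k$ and $\fZ^*(G)=\Ext^*_\GG(\cS,\cS)$. Here $\ind$ is compact induction from a closed subgroup. It is exact and transitive, and it commutes with direct sums. If $\V$ is open compact in $G$, then $\cS$ is acyclic for $1\times\V$, with invariants $k[G/\V]$.

\subsection{Hochschild cohomology}

The following proposition justifies our definition of $\fZ^*(G)$. It is not used later.

\begin{proposition}\label{prop:HH}
If $\U$ is an open torsion-free pro-$p$ subgroup of $G$, then $\fZ^*(G)\cong HH^*(\cH^\bullet_\U)$.
\end{proposition}

\begin{proof}
Take $\cP$ and $A$ as in Lemma \ref{lem:model}, with $\cJ$ the standard resolution. Then $\cP\boxtimes\cP$ is a complex of the same kind for $\U\times\U\subseteq\GG$. By the K\"unneth formula, $A\otimes A\to\End^\bullet_\GG(\cP\boxtimes\cP)$ is a quasi-isomorphism. Schneider's theorem (\cite[Thm.~9]{Sch}), applied to $\GG$, says that $R\Hom_\GG(\cP\boxtimes\cP,-)$ is an equivalence from $D(\GG)$ to the derived category of right DG $A\otimes A$-modules. Let $M$ be the image of $\cS$.

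Taking cohomology for $1\times\U$ first, we identify $H^*(M)$ with $\Ext^*_G(\X_\U,\X_\U)$ as a module over the first copy of $H^*(A)$. The characteristic function $e$ of $\U$ corresponds to the identity. So $H^*(M)$ is free of rank one on $e$ over the first copy, and by symmetry also over the second.

It follows that the second action gives a quasi-isomorphism $A^{\mathrm{op}}\to R\End_A(M)$, where endomorphisms are taken for the first action. By adjunction, $\Ext^*_{A\otimes A}(M,M)$ is the Hochschild cohomology of $A^{\mathrm{op}}$ with coefficients in $R\End_A(M)$. This is $HH^*(A^{\mathrm{op}})\cong HH^*(\cH^\bullet_\U)$.
\end{proof}

\subsection{The derived center in low degrees}

\subsubsection{The natural map}

Write $H^i(G,-):=\Ext^i_G(k,-)$. The cellular chains of the extended Bruhat--Tits building resolve $k$ by finitely many representations, each compactly induced from a character of an open compact subgroup. Hence $H^i(G,-)$ commutes with direct sums, and $H^i(G,k)$ is finite-dimensional.

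Let $H:=\Delta G\cdot(1\times Z)\cong G\times Z$ and $\cS_Z:=C_c^\infty(Z,k)=\ind_{\Delta G}^Hk$. Then $\ind_H^\GG\cS_Z=\cS$. For $M\in\Mod(H)$, the exact functor $\ind_H^\GG$ therefore gives maps
\[ \beta^i(M):\Ext^i_H(M,\cS_Z)\longrightarrow\Ext^i_\GG(\ind_H^\GG M,\cS)\ . \]

The representation $\cS_Z$ is the increasing union of the $\ind_{G\times Z'}^Hk$, for $Z'$ in a countable basis of open compact subgroups of $Z$. As $\cS_Z$ is $Z'$-acyclic, we have
\[ \Ext^i_H(\ind_{G\times Z'}^Hk,\cS_Z)=H^i(G,k)\otimes k[Z/Z']\ , \]
and the transition maps are surjective. Passing to the limit, we see that $\beta^i(\cS_Z)$ is a map
\begin{equation}\label{f:natural}
H^i(G,k)\otimes_k\widehat{k[Z]}\longrightarrow\fZ^i(G)\ .
\end{equation}

\subsubsection{Open compact subgroups}

For an open compact subgroup $\Gamma$ of $G$, set $M_\Gamma:=\ind_{\Delta\Gamma}^\GG k$. We let $\V$ run over a decreasing sequence of open normal subgroups of $\Gamma$ with trivial intersection.

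\begin{lemma}\label{lem:milnor}\hfill
\begin{enumerate}
\item There is an exact sequence, in which $\Gamma$ acts by conjugation and the transition maps are induced by $\pi$:
\[ 0\longrightarrow{\varprojlim_\V}^1H^{i-1}(\Gamma,k[G/\V])\longrightarrow\Ext^i_\GG(M_\Gamma,\cS)\longrightarrow\varprojlim_\V H^i(\Gamma,k[G/\V])\longrightarrow0\ . \]
\item The map $\beta^i(\ind_{\Delta\Gamma}^Hk)$ is bijective for $i<\delta$ and injective for $i=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gamma_\V:=\Delta\Gamma\cdot(1\times\V)$, an open compact subgroup of $\GG$. Then $M_\Gamma$ is the increasing union of the $\ind_{\Gamma_\V}^\GG k$, along the maps $\iota$. The telescope of this union gives a Milnor sequence for the system
\[ \Ext^i_\GG(\ind_{\Gamma_\V}^\GG k,\cS)=H^i(\Gamma_\V,\cS)=H^i(\Gamma,k[G/\V])\ . \]
By Subsection \ref{subsubsec:gen}, the transition maps are corestrictions. For $\V'\subseteq\V$, corestriction is computed by summing over $1\times\V/\V'$. On $k[G/\V']$ this sum is $\pi$.

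(2) Similarly, $\ind_{\Delta\Gamma}^Hk$ is the union of the $\ind_{H_\V}^Hk$, where $H_\V:=H\cap\Gamma_\V$. The inclusions $\ind_{\Gamma_\V}^\GG k\subseteq\ind_H^\GG\ind_{H_\V}^Hk$ give a morphism of telescopes. Hence $\beta^i$ fits into a morphism of Milnor sequences, coming from a map of inverse systems
\[ j_\V:H^i(H_\V,\cS_Z)\longrightarrow H^i(\Gamma_\V,\cS)\ . \]

The same construction gives a map $H^i(H_\V,W)\to H^i(\Gamma_\V,\ind_H^\GG W)$ for every $W\in\Mod(H)$. These maps form a morphism of cohomological functors, whose source is universal. In degree $0$, a vector $w$ goes to the $\Gamma_\V$-invariant function supported on $\Gamma_\V H$ with value $w$ at $1$. So in every degree the map is Shapiro's isomorphism onto the cohomology of the direct summand of functions supported on $\Gamma_\V H$.

For $W=\cS_Z$ this summand is $C_c^\infty(Z\V,k)$. Thus $j_\V$ is injective, with cokernel $H^i(\Gamma,N_\V)$. By Corollary \ref{cor:prozero}, it induces isomorphisms on $\varprojlim$ and $\varprojlim^1$ for $i<\delta$. It induces an injection on $\varprojlim$ for every $i$. The claim follows.
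\end{proof}

\subsubsection{The comparison}

\begin{theorem}\label{thm:center}
The map \eqref{f:natural} is bijective for $i<\delta(G)$ and injective for $i=\delta(G)$.
\end{theorem}

\begin{proof}
Call $M\in\Mod(H)$ \emph{good} if $\beta^i(M)$ is bijective for $i<\delta$ and injective for $i=\delta$. Direct sums of good objects are good.

We claim that any $M$ with a left resolution by good objects is good. For such $M$ there is an exact sequence $0\to M'\to M_0\to M\to0$ in which $M_0$ is good and $M'$ again has such a resolution. Let $j<\delta$, and suppose we know, for all objects with such a resolution, that $\beta^i$ is bijective for $i<j$ and injective for $i=j$. This is trivial for $j=-1$. The five lemma shows that $\beta^j(M)$ is bijective, and the four lemma shows that $\beta^{j+1}(M)$ is injective. The claim follows by induction on $j$.

Now fix an open compact subgroup $\U$ of $G$, and let $H$ act on $G/\U$ through the first projection. The complex $\cS_Z\otimes k[(G/\U)^{\bullet+1}]$ is a left resolution of $\cS_Z$. Its terms are direct sums of representations $\cS_Z\otimes k[G/\Gamma]=\ind_{\Delta\Gamma}^Hk$, with $\Gamma$ open compact. These are good by Lemma \ref{lem:milnor}(2), so $\cS_Z$ is good.
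\end{proof}

\begin{corollary}\label{cor:SLn}
Let $G=\mathrm{SL}_n(\F)$ with $n\geq2$, and let $\mu(\F)$ be the group of roots of unity in $\F$. Then $\fZ^0(G)=k[Z]$ and $\fZ^1(G)=0$. If $(n,\F)\neq(2,\Qp)$, then
\[ \fZ^2(G)\cong\Hom(\mu(\F),k)\otimes_kk[Z]\ . \]
\end{corollary}

\begin{proof}
The groups $H^i(G,k)$ agree with continuous cohomology (\cite{Fus}). We have $H^1(G,k)=0$ because $G$ is perfect. The universal topological central extension of $G$ has kernel $\mu(\F)$ (\cite{Moo}), so $H^2(G,k)=\Hom(\mu(\F),k)$. By Lemma \ref{lem:delta} we have $\delta\geq2$, and $\delta\geq4$ unless $(n,\F)=(2,\Qp)$. Apply Theorem \ref{thm:center}.
\end{proof}

\section{The derived Bernstein center of $\mathrm{SL}_2(\Qp)$, $p\geq5$}\label{sec:SL2}

\textbf{In this section $G=\mathrm{SL}_2(\Qp)$ and $p\geq5$.} Thus $d=3$, $\delta=2$, and $G$ has no element of order $p$. Let $K=\mathrm{SL}_2(\Zp)$, with principal congruence subgroups $K(m)$. Let $K'$ be the conjugate of $K$ by $\diag(1,p)$, and put $J=K\cap K'$.

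\subsection{Frattini quotients}

By \cite[\S\S2.3.1, 2.3.2]{KOS}, every open compact subgroup $\Gamma$ of $G$ is a Poincar\'e group at $p$ of dimension $3$. It acts trivially on the $p$-torsion of its dualizing module, and the trace maps are compatible with corestriction. For a finite-dimensional smooth representation $W$ we therefore have functorial isomorphisms
\[ H^2(\Gamma,W)\cong H^1(\Gamma,W^\vee)^\vee=H_1(\Gamma,W)\ , \]
under which restriction becomes transfer. If $\mathcal O$ is a $\Gamma$-orbit in $G/\V$ with stabilizer $S$, then $H_1(\Gamma,k[\mathcal O])=H_1(S,k)=S_\Phi\otimes k$. Here $S_\Phi$ is the largest elementary abelian $p$-quotient of $S$.

The system $H^1(\Gamma,k[G/\V])$ is an extension of a pro-zero system (Corollary \ref{cor:prozero}) by a system of finite-dimensional spaces. Its $\varprojlim^1$ vanishes, and Lemma \ref{lem:milnor}(1) gives
\begin{equation}\label{f:Ext2}
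\Ext^2_\GG(M_\Gamma,\cS)\cong\varprojlim_\V\ \bigoplus_{\mathcal O\subseteq G/\V}H_1(\Gamma,k[\mathcal O])\ .
\end{equation}
For $\Gamma'\subseteq\Gamma$, the map $M_{\Gamma'}\to M_\Gamma$ obtained from $\pi$ by induction induces the transfer on the right-hand side.

\subsection{Orbital classes}

For $\tau\in\Zp\smallsetminus\{\pm2\}$, let $O_\tau\subseteq G$ be the closed set of elements of trace $\tau$. They are regular semisimple, so the $\Gamma$-orbits in $O_\tau$ are open in $O_\tau$. Only finitely many of them meet a given compact set.

Let $x\in O_\tau$. The Lie algebra of its centralizer is spanned by $x^\circ:=x-x^{-1}$. The centralizer $C$ of $x$ in $\Gamma$ is the product of a copy of $\Zp$ and a finite group whose order $w$ is prime to $p$. The first factor has a unique generator $\gamma$ with $\log\gamma\in p^{\mathbb Z}x^\circ$. We put
\[ \eta_\Gamma(x):=\gamma\otimes w^{-1}\in H_1(C,k)\ , \]
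which is a basis of $H_1(C,k)$. This construction commutes with conjugation by $\mathrm{GL}_2(\Qp)$. Transfer in an abelian group raises an element to the power of the index, so it sends $\eta_\Gamma(x)$ to $\eta_{\Gamma'}(x)$ for $\Gamma'\subseteq\Gamma$.

The group $C$ fixes $x\V$. Mapping $\eta_\Gamma(x)$ to the homology of the stabilizer of $x\V$, and summing over the $\Gamma$-orbits in $O_\tau$, we obtain
\[ \Theta_\tau(\Gamma,\V)\in\prod_{\mathcal O\subseteq G/\V}H_1(\Gamma,k[\mathcal O])\ . \]
These elements are compatible as $\V$ shrinks. By the Mackey formula, transfer sends $\Theta_\tau(\Gamma,\V)$ to $\Theta_\tau(\Gamma',\V)$ whenever $\V\subseteq\Gamma'\subseteq\Gamma$. To use them in \eqref{f:Ext2}, we need finite support.

\begin{lemma}\label{lem:cancel}
For $\tau,\tau'\in\Zp\smallsetminus\{\pm2\}$ and $m\geq1$, the difference $\Theta_\tau(K,K(m))-\Theta_{\tau'}(K,K(m))$ has only finitely many nonzero components.
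\end{lemma}

\begin{proof}
Let $G_t$ be the set of elements of $G$ whose entries have minimal valuation $-t$. It is compact and $K$-bi-invariant. It suffices to show that the contributions of $O_\tau\cap G_t$ and $O_{\tau'}\cap G_t$ agree for $t>m$.

Let $x\in O_\tau\cap G_t$. The reduction of $p^tx$ modulo $p$ is nilpotent and nonzero, so there is a vector $v$ such that $(p^txv,v)$ is a basis of $\Zp^2$. Let $\varepsilon$ be the determinant of this basis. In the basis $(\varepsilon^{-1}p^txv,v)$, which has determinant $1$, the matrix of $x$ is
\[ x_\tau=\begin{pmatrix}\tau&\varepsilon p^{-t}\\-\varepsilon^{-1}p^t&0\end{pmatrix}. \]
Rescaling $v$ changes $\varepsilon$ by an arbitrary square. The square class of $\varepsilon$ is determined by the $\mathrm{SL}_2(\mathbb F_p)$-conjugacy class of $p^tx\bmod p$. So $O_\tau\cap G_t$ consists of two $K$-orbits, indexed by $\varepsilon\in\Zp^\times/(\Zp^\times)^2$.

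Fix $\varepsilon$. We have
\[ x_\tau^{-1}x_{\tau'}=\begin{pmatrix}1&0\\\varepsilon^{-1}p^t(\tau'-\tau)&1\end{pmatrix}\in K(m)\ , \]
so $x_\tau$ and $x_{\tau'}$ define the same coset. Let $S$ be its stabilizer in $K$. The centralizer of $x_\tau$ in $K$ consists of the elements of determinant $1$ in $\Zp+\Zp\,p^tx_\tau^\circ$. Since $(x_\tau^\circ)^2=\tau^2-4$, this group is $\{\pm1\}\times\exp(\Zp\,p^tx_\tau^\circ)$. Hence
\[ \eta_K(x_\tau)=\gamma_\tau\otimes\tfrac12,\qquad\text{where }\gamma_\tau:=\exp(p^tx^\circ_\tau)\ . \]
It remains to see that $\gamma_\tau$ and $\gamma_{\tau'}$ have the same image in $S_\Phi$.

Conjugate by $D=\diag(p^t,1)$. Then $x_\tau$ becomes $y_\tau=\left(\begin{smallmatrix}\tau&\varepsilon\\-\varepsilon^{-1}&0\end{smallmatrix}\right)\in K$, and
\[ DSD^{-1}=\{u\in DKD^{-1}:\ y_\tau^{-1}uy_\tau u^{-1}\in DK(m)D^{-1}\}\ . \]
The group $DK(m)D^{-1}$ contains $K(m+t)$ and all lower triangular elements of $K(m)$. Since $K(m+t)$ is normal in $K$, it lies in $DSD^{-1}$. If $u\in K(m)$ is diagonal, then $y_\tau^{-1}uy_\tau$ is a lower triangular element of $K(m)$, so $u$ lies in $DSD^{-1}$ too.

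On the other hand, $D\gamma_\tau D^{-1}\equiv1+p^ty_\tau^\circ\bmod p^{2t}$, and $y^\circ_{\tau'}-y_\tau^\circ=(\tau'-\tau)\diag(1,-1)$. Therefore
\[ D\gamma_\tau^{-1}\gamma_{\tau'}D^{-1}\in\diag(\lambda,\lambda^{-1})\,K(2t),\qquad\lambda:=1+p^t(\tau'-\tau)\ . \]
As $t>m$, the first factor is the $p$-th power of a diagonal element of $K(m)$, and $K(2t)$ consists of $p$-th powers of elements of $K(m+t)$. So $\gamma_\tau^{-1}\gamma_{\tau'}$ is trivial in $S_\Phi$.
\end{proof}

\subsection{The center in degree $2$}

\begin{theorem}\label{thm:SL2}
For $G=\mathrm{SL}_2(\Qp)$ with $p\geq5$, the space $\fZ^2(G)$ is infinite-dimensional. In particular, the map \eqref{f:natural} is not surjective for $i=\delta(G)$.
\end{theorem}

\begin{proof}
The Bruhat--Tits tree gives an exact sequence $0\to\X_J\to\X_K\oplus\X_{K'}\to k\to0$, in which the first map is $(\pi,-\pi)$. Inducing from $\Delta G$ to $\GG$ and applying $\Ext^*_\GG(-,\cS)$, we get an exact sequence
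\[ \fZ^2(G)\longrightarrow\Ext^2_\GG(M_K,\cS)\oplus\Ext^2_\GG(M_{K'},\cS)\longrightarrow\Ext^2_\GG(M_J,\cS)\ . \]
By Lemma \ref{lem:cancel} and \eqref{f:Ext2}, the family $\Theta_\tau-\Theta_{\tau'}$ defines an element of $\Ext^2_\GG(M_K,\cS)$. Conjugating the lemma by $\diag(1,p)$, we see that it also defines an element of $\Ext^2_\GG(M_{K'},\cS)$. These two elements have the same transfer to $J$. They therefore come from a single class in $\fZ^2(G)$.

It remains to show that, for distinct $\tau_0,\dots,\tau_r$, the elements $\Theta_{\tau_j}(K,K(m))$ are linearly independent when $m$ is large. Fix $j$, let $x=\left(\begin{smallmatrix}\tau_j&1\\-1&0\end{smallmatrix}\right)$, and let $C$ be its centralizer in $K$. For large $m$, the coset $xK(m)$ meets no $O_{\tau_i}$ with $i\neq j$, and it meets $O_{\tau_j}$ only inside the $K$-orbit of $x$. The stabilizers $S_m$ of the cosets $xK(m)$ decrease to $C$. Hence $H_1(C,k)=\varprojlim H_1(S_m,k)$, and $\eta_K(x)$ has nonzero image in $H_1(S_m,k)$ for large $m$.

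So at the orbit of $xK(m)$, the element $\Theta_{\tau_j}(K,K(m))$ has a nonzero component and the other elements have none. This gives $\dim\fZ^2(G)\geq r$ for every $r$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:invariance}}\label{app:MC}

We follow the standard argument of Goldman--Millson (\cite{GM}; see \cite{ELO} for associative DG algebras). Let $f:A\to A'$ be a quasi-isomorphism.

The group $1+A^0\otimes\fn$ acts on Maurer--Cartan elements by $g\cdot\omega=g\omega g^{-1}-(dg)g^{-1}$. Conjugation by $g$ is an isomorphism from $(A\otimes\fn,d_\omega)$ to $(A\otimes\fn,d_{g\cdot\omega})$, and it is the identity modulo $\fn^2$. Moreover $\omega$ and $g\cdot\omega$ have the same class in $H^1(A)\otimes\fn/\fn^2$. So scalability depends only on the orbit of $\omega$.

Filtering by the powers of $\fn$ shows that $f:(A\otimes\fn,d_\omega)\to(A'\otimes\fn,d_{f(\omega)})$ is a quasi-isomorphism. Hence $\omega$ is scalable if and only if $f(\omega)$ is.

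It remains to prove that every Maurer--Cartan element $\omega'$ of $A'\otimes\fn$ lies in the orbit of some $f(\omega)$. Let $\mathfrak i$ be the last nonzero power of $\fn$, so that $\fn\mathfrak i=\mathfrak i\fn=0$. By induction on $\dim\fn$, after moving $\omega'$ in its orbit we may write $\omega'=f(\omega)+\eta$, where $\omega\in A^1\otimes\fn$ and
\[ \eta\in A'^1\otimes\mathfrak i,\qquad h:=d\omega+\omega^2\in A^2\otimes\mathfrak i\ . \]
We have $dh=h\omega-\omega h=0$, and the Maurer--Cartan equation for $\omega'$ reads $f(h)+d\eta=0$. Since $f$ is injective on cohomology, $h$ is a coboundary. Changing $\omega$ by an element of $A^1\otimes\mathfrak i$, we may assume $h=0$.

Then $\eta$ is a cocycle. Since $f$ is surjective on cohomology, $\eta=f(\zeta)+d\gamma$ for some cocycle $\zeta\in A^1\otimes\mathfrak i$ and some $\gamma\in A'^0\otimes\mathfrak i$. The element $\omega+\zeta$ is Maurer--Cartan, and $(1+\gamma)\cdot\omega'=f(\omega+\zeta)$. \qed

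\end{document}
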